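\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\Hr}{H_{V,\mathrm{r}}^{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Compactness in weighted Sobolev spaces of radial functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V\geq 0$ and $K>0$ be radial potentials on $\RN$, $N\geq 3$. Badiale,
Guida and Rolando proved that the radial subspace of
$H_V^1=D^{1,2}(\RN)\cap L^2(V\,dx)$ embeds compactly into
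$L^{q_1}(K\,dx)+L^{q_2}(K\,dx)$, for explicit ranges of $q_1,q_2>1$, when ratios
of the form $K/V^{\beta}$ are bounded by powers of $|x|$ near zero and near
infinity. We give a short, self-contained proof of their result in full. After
Hardy's inequality has been used to replace $V$ by $V+|x|^{-2}$, their four
explicit criteria follow from one application of H\"older's inequality. The
argument also gives the optimal decay rate of the tails and reaches the endpoint
$q=2\beta>1$.
\end{abstract}

\section{Introduction}

Let $N\geq 3$ and let $V\geq 0$, $K>0$ be measurable functions on $(0,+\infty)$.
The variational study of the equation
\begin{equation}\label{EQ}
-\triangle u+V(|x|)u=K(|x|)f(u)\quad\text{in }\RN
\end{equation}
takes place in the Hilbert space
\[
H_V^1:=\left\{u\in D^{1,2}(\RN):\|u\|<\infty\right\},\qquad
\|u\|^2:=\int_{\RN}\left(|\nabla u|^2+V(|x|)u^2\right)dx,
\]
and in its subspace $\Hr$, the closure of the radial $C_{\mathrm c}^\infty$
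functions of finite norm. To find solutions of \eqref{EQ} one wants a compact
embedding of $\Hr$ into a space adapted to the right-hand side, such as
$L_K^q:=L^q(\RN,K(|x|)dx)$.

Embeddings of this kind go back to Strauss \cite{Strauss} and Ni \cite{Ni}. For
potentials controlled by powers they were obtained by Su, Wang and Willem
\cite{SWW} when $q\geq 2$, and by Su and Tian \cite{ST} when $q<2$. Bonheure and
Mercuri \cite{BM} allowed more general comparison functions. Necessary and
sufficient conditions for related inequalities can be found in \cite{Rabier} for
pure power weights, and in \cite{Oinarov,PS} for general weights in one variable.

Building on \cite{BPR}, Badiale, Guida and Rolando \cite{BGR1} took
$L_K^{q_1}+L_K^{q_2}$ as the target, which decouples the origin from infinity,
and placed their main hypothesis on the ratio $K/V^\beta$. Their result has two
parts. A general theorem reduces compactness to the vanishing of two tails, and
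four further theorems say for which exponents the tails vanish. Applications to
\eqref{EQ} are given in \cite{BGR2}.

Most of the work in \cite{BGR1} goes into the second part. It starts from a
H\"older--Sobolev estimate, proved in five cases according to the value of
$\beta$. The four theorems are then treated one at a time, with three or five
cases each. The last of them also needs a cut-off argument and an appendix, in
which systems of inequalities are solved for an auxiliary parameter. The
extension to the $p$-Laplacian \cite{BGRp} is organized in the same way, and the
five-case estimate reappears in the fractional setting \cite{BRS}. We know of no
shorter proof in the literature.

Here we prove all five theorems with almost no computation. Three observations
account for this.

\begin{itemize}
\item[(i)] By Hardy's inequality, $V$ and $W:=V+r^{-2}$ define equivalent norms.
Since $W\geq r^{-2}$ always holds, the two criteria with no lower bound on $V$
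become special cases of the other two.

\item[(ii)] No parameter has to be optimized. It is always enough to compare $K$
with $W^{\min\{q/2,1\}}$. What remains is the Lebesgue norm of a power of $|x|$,
and the various ranges of exponents in \cite{BGR1} all express the sign of a
single number $\delta$.

\item[(iii)] The pointwise bound for a radial function at radius $r$ can be read
off the interval $(r,2r)$ alone. Thus the origin and infinity are handled
together, with no cut-off.
\end{itemize}

The ingredients are not new. The pointwise bounds are those of
\cite{Strauss,Ni} and \cite[Lemmas 4 and 5]{SWW} (see also the appendix of
\cite{BGR2}), and applying them to the factor $|u|^{q-2}$ is Strauss' device.
Raising the exponent $\beta$ by means of a lower bound on the potential is taken
from \cite{BGR1}. For $q\geq2$ our estimate is essentially the first case in the
proof of \cite[Theorem 2.5]{BGR1}. Hardy's inequality is a familiar substitute
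for a rapidly decaying potential (see e.g. \cite{MVS}). It is mentioned in
\cite[Remarks 2.6 and 2.8]{BGR1} to explain why the criteria overlap, but is not
used in the proofs there. Our contribution is the combination (i)--(iii), which
makes the case analysis unnecessary. No result of the papers cited above is used
in the proofs.

Section \ref{SEC:main} contains the statements, and Section \ref{SEC:ex} two
examples on which nothing else depends. The proofs occupy Sections
\ref{SEC:general} and \ref{SEC:explicit}.

\begin{notations}
The following conventions are in force throughout.

\noindent$\bullet$ $B_R$ is the open ball of radius $R$ centred at $0$. The
complement and the characteristic function of $E\subseteq\RN$ are $E^c$ and
$\chi_E$.

\noindent$\bullet$ $D^{1,2}(\RN)$ is the completion of
$C_{\mathrm c}^\infty(\RN)$ in the norm $\|\nabla u\|_{L^2}$.

\noindent$\bullet$ A radial function is identified with its profile, a function
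of $r=|x|$. For radial $u\in D^{1,2}(\RN)$ the profile is taken locally
absolutely continuous on $(0,+\infty)$, and $|\nabla u|=|u'|$.

\noindent$\bullet$ $\cU$ is the closed unit ball of $\Hr$.

\noindent$\bullet$ $X:=L_K^{q_1}+L_K^{q_2}$ is the usual sum of Banach spaces,
with the complete norm
\[
\|w\|_X:=\inf_{w=w_1+w_2}\max\left\{\|w_1\|_{L_K^{q_1}},\|w_2\|_{L_K^{q_2}}\right\}.
\]

\noindent$\bullet$ $C$ and $c$ are positive constants which may change from line
to line. They never depend on the functions $u,h$ or on the radii $r,R$.

\noindent$\bullet$ Statements of \cite{BGR1} are numbered as in its arXiv version.
\end{notations}

\section{Main results}\label{SEC:main}

Our standing assumptions are $N\geq 3$ and:
\begin{itemize}
\item[$(\mathbf V)$] $V:(0,+\infty)\to[0,+\infty]$ is measurable;
\item[$(\mathbf K)$] $K:(0,+\infty)\to(0,+\infty)$ belongs to
$L^1_{\mathrm{loc}}((0,+\infty))$.
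\end{itemize}
For $q>1$ and $R>0$, the tails at zero and at infinity are measured by
\[
\cS_0(q,R):=\sup_{u\in\cU}\int_{B_R}K|u|^q\,dx,\qquad
\cS_\infty(q,R):=\sup_{u\in\cU}\int_{B_R^c}K|u|^q\,dx .
\]
The first statement is \cite[Theorem 2.1]{BGR1}.

\begin{thm}\label{THM:general}
Let $q_1,q_2>1$.
\begin{itemize}
\item[(i)] The space $\Hr$ embeds continuously into $L_K^{q_1}+L_K^{q_2}$ whenever
\begin{equation}\label{S1}
\cS_0(q_1,R_1)+\cS_\infty(q_2,R_2)<\infty\quad\text{for some }R_1,R_2>0.
\end{equation}
\item[(ii)] The embedding is compact whenever
\begin{equation}\label{S2}
\lim_{R\to0^+}\cS_0(q_1,R)=\lim_{R\to+\infty}\cS_\infty(q_2,R)=0.
\end{equation}
\item[(iii)] The converses of (i) and (ii) hold if $q_1\leq q_2$ and
$\int_{B_1}K\,dx<\infty$.
\end{itemize}
\end{thm}

The explicit criteria concern the larger quantities
\[
\cR_0(q,R):=\sup_{u,h}\int_{B_R}K|u|^{q-1}|h|\,dx,\qquad
\cR_\infty(q,R):=\sup_{u,h}\int_{B_R^c}K|u|^{q-1}|h|\,dx,
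\]
where $u\in\cU$, and $h\in H_V^1$ satisfies $\|h\|\leq1$ but need not be radial.
The choice $h=u$ gives $\cS_0\leq\cR_0$ and $\cS_\infty\leq\cR_\infty$. On an
interval $I=(0,R_1)$ or $I=(R_2,+\infty)$, with $R_1,R_2>0$, consider the
hypotheses
\begin{gather}
\esssup_{r\in I}\frac{K(r)}{r^\alpha V(r)^\beta}<+\infty,\label{HK}\\
\essinf_{r\in I}r^\gamma V(r)>0,\label{HV}
\end{gather}
where $V^0:=1$. Whenever the denominators are nonzero, put
\[
q^*:=2\frac{\alpha-2\beta+N}{N-2},\quad
q_*:=2\frac{\alpha-\gamma\beta+N}{N-\gamma},\quad
q_{**}:=2\frac{2\alpha+(1-2\beta)\gamma+2N-2}{2N-2-\gamma}.
\]
Parts (a)--(d) below are, in this order, Theorems 2.2, 2.3, 2.5 and 2.7 of
\cite{BGR1}.

\begin{thm}\label{THM:explicit}
Let $V$ be finite almost everywhere, let \eqref{HK} hold with
$\alpha\in\mathbb R$ and $0\leq\beta\leq1$, and let $q>\max\{1,2\beta\}$.
\begin{itemize}
\item[(a)] If $I=(0,R_1)$ and $q<q^*$, then $\cR_0(q,R)\to0$ as $R\to0^+$.
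\item[(b)] If $I=(R_2,+\infty)$ and $q>q^*$, then $\cR_\infty(q,R)\to0$ as
$R\to+\infty$.
\item[(c)] If $I=(R_2,+\infty)$, \eqref{HV} holds with $\gamma\leq2$, and
$q>\max\{q_*,q_{**}\}$, then $\cR_\infty(q,R)\to0$ as $R\to+\infty$.
\item[(d)] If $I=(0,R_1)$, \eqref{HV} holds, and the three conditions in one row of
\begin{equation}\label{table}
\begin{array}{lll}
2\leq\gamma<N, & q<q_*, & q<q_{**};\\
\gamma=N, & \alpha>-(1-\beta)\gamma,\quad & q<q_{**};\\
N<\gamma<2N-2,\quad & q>q_*, & q<q_{**};\\
\gamma=2N-2, & q>q_*, & \alpha>-(1-\beta)\gamma;\\
\gamma>2N-2, & q>q_*, & q>q_{**}
\end{array}
\end{equation}
are satisfied, then $\cR_0(q,R)\to0$ as $R\to0^+$.
\end{itemize}
\end{thm}

Hence $\Hr$ embeds compactly into $L_K^{q_1}+L_K^{q_2}$ as soon as $q_1$ is
covered by (a) or (d) and $q_2$ by (b) or (c). The parameters
$\alpha,\beta,\gamma$ may be chosen independently at the two ends.

We will obtain all of Theorem \ref{THM:explicit} from one estimate. Set
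\[
W(r):=V(r)+\frac1{r^2},\qquad \nu:=\frac{2N-2-\gamma}{4},
\]
\begin{equation}\label{deltas}
\delta_*:=\alpha+(1-\beta)\gamma-\frac{N-\gamma}{2}(q-2),\qquad
\delta_{**}:=\alpha+(1-\beta)\gamma-\nu(q-2),
\end{equation}
and let $\delta:=\delta_*$ if $q\leq2$, $\delta:=\delta_{**}$ if $q\geq2$.

\begin{thm}\label{THM:rate}
Let $V$ be finite almost everywhere, let $q>1$, and let
$\alpha,\beta,\gamma\in\mathbb R$ with $2\beta\leq\min\{q,2\}$. Suppose that, for
some $\Lambda,\lambda>0$,
\begin{equation}\label{HW}
K\leq\Lambda r^\alpha W^\beta\quad\text{and}\quad W\geq\lambda r^{-\gamma}
\quad\text{almost everywhere in }I.
\end{equation}
\begin{itemize}
\item[(i)] If $I=(0,R_1)$, $\gamma\geq2$ and $\delta>0$, then
$\cR_0(q,R)\leq CR^\delta$ for $0<R\leq\min\{1,R_1/2\}$.
\item[(ii)] If $I=(R_2,+\infty)$, $\gamma\leq2$ and $\delta<0$, then
$\cR_\infty(q,R)\leq CR^\delta$ for $R\geq\max\{1,R_2\}$.
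\end{itemize}
\end{thm}

\begin{rem}\quad
\begin{enumerate}
\item In \cite{BGR1} it is also assumed that $K\in L^s_{\mathrm{loc}}$ for some
$s>2N/(N+2)$, and that $V$ is integrable on some interval, so that
$\Hr\neq\{0\}$. We need neither. The suprema there are taken over unit spheres,
which by homogeneity gives the same values.
\item The lower bound on $\alpha$ stated in \cite[Theorem 2.2]{BGR1} only says
that the range of $q$ in (a) is nonempty. Table \eqref{table}, together with
$q>\max\{1,2\beta\}$, is the definition of the region
$\mathcal A_{\beta,\gamma}$ of \cite[Theorem 2.7]{BGR1}.
\item The proofs apply unchanged if $\Hr$ is the space of all radial functions in
$H_V^1$, as in \cite{BGR2}.
\end{enumerate}
\end{rem}

\section{Examples}\label{SEC:ex}

The first example shows that the exponent $\delta$ is exact and explains its two
expressions. The second uses the endpoint $q=2\beta$.

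\begin{exa}
Let $V=r^{-\gamma}$ and $K=r^\alpha V^\beta$ with $0\leq\beta\leq1$, and fix a
nonzero $\varphi\in C_{\mathrm c}^\infty((0,1))$. Given $\rho>0$ with
$\ell:=\rho^{\gamma/2}\leq\rho$ and an integer $1\leq m\leq\rho/\ell$, the function
\[
u(r):=\sum_{j=0}^{m-1}\varphi\left(\frac{r-\rho}{\ell}-j\right)
\]
consists of $m$ disjoint bumps in $(\rho,2\rho)$. Put
$M:=m\ell\rho^{N-1-\gamma}$. With constants independent of $\rho$ and $m$, we
have $\|u\|^2\leq CM$ and $\int K|u|^qdx\geq c\rho^{\alpha+(1-\beta)\gamma}M$, so
that
\[
\frac1{\|u\|^q}\int_{B_{2\rho}\setminus B_\rho}K|u|^q\,dx
\geq c\,\rho^{\alpha+(1-\beta)\gamma}M^{-(q-2)/2}.
\]
A single bump ($m=1$) gives the lower bound $c\rho^{\delta_{**}}$, and an annulus
full of bumps ($m=\lfloor\rho/\ell\rfloor$) gives $c\rho^{\delta_*}$. Taking
$\rho=R/2$, we get $\cS_0(q,R)\geq cR^\delta$ for $\gamma\geq2$, $R\leq1$. Taking
$\rho=R$, we get $\cS_\infty(q,R)\geq cR^\delta$ for $\gamma\leq2$, $R\geq1$. Thus
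the rates in Theorem \ref{THM:rate} are optimal, and for these potentials the
tails do not vanish unless $\delta$ has the sign required there.
\end{exa}

\begin{exa}
Following \cite[Example 3.4]{BGR1}, let $V=e^{1/r}+r^N$ and $K=e^{b/r}$, with
$1/2<b<1$. Near the origin \eqref{HK} forces $\beta\geq b$, so Theorem
\ref{THM:explicit} applies only to $q>2b$. Now take $q=2b$ and $\gamma=2$ in
Theorem \ref{THM:rate}. On $(0,1)$ we may use $(\alpha,\beta)=(0,b)$, which gives
$\delta=N(1-b)>0$. On $(1,+\infty)$ we may use $(\alpha,\beta)=(-N/2,1/2)$, which
gives $\delta=-(N-2)(q-1)/2<0$. Hence $\Hr$ also embeds compactly into $L_K^{2b}$.
\end{exa}

\section{Proof of Theorem \ref{THM:general}}\label{SEC:general}

Hardy's inequality states that
$\int|x|^{-2}h^2dx\leq\frac{4}{(N-2)^2}\int|\nabla h|^2dx$ for all
$h\in D^{1,2}(\RN)$. Therefore
\begin{equation}\label{Hardy}
\int_{\RN}\left(|\nabla h|^2+Wh^2\right)dx\leq C\|h\|^2\quad\text{for all }h\in H_V^1,
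\end{equation}
with $C$ depending only on $N$. We need one lemma, which is used in this section
and in the next.

\begin{lem}\label{LEM:radial}
Let $\gamma\in\mathbb R$ and $\lambda,r>0$. Suppose that $r^{\gamma-2}\leq1$ and
that $W(s)\geq\lambda s^{-\gamma}$ for almost every $s\in(r,2r)$. Then
$|u(r)|\leq Cr^{-\nu}$ for all $u\in\cU$, where $C=C(N,\gamma,\lambda)$.
\end{lem}

\begin{proof}
In polar coordinates, \eqref{Hardy} gives
\[
\int_r^{2r}|u'|^2ds\leq Cr^{1-N},\qquad\int_r^{2r}u^2ds\leq Cr^{\gamma+1-N}.
\]
For $s\in(r,2r)$ we have $u(r)^2\leq u(s)^2+2\int_r^{2r}|uu'|$. Averaging in $s$
and using the Cauchy--Schwarz inequality, we obtain
\[
u(r)^2\leq C\left(r^{\gamma-N}+r^{\frac\gamma2+1-N}\right)
=C\left(r^{\frac{\gamma-2}{2}}+1\right)r^{-2\nu}\leq Cr^{-2\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:general}]
(i) and (ii). For $0<r<R$, let $T_{r,R}\,u:=\chi_{B_R\setminus B_r}u$. By
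\eqref{Hardy}, the profiles of the functions in $\cU$ are bounded in
$H^1((r,R))$, hence relatively compact in $C([r,R])$ by the Arzel\`a--Ascoli
theorem. As $K$ is integrable on $B_R\setminus B_r$, the operator $T_{r,R}$ is
compact from $\Hr$ into $L_K^{q_1}$, and so into $X$. Moreover
$u-T_{r,R}\,u=\chi_{B_r}u+\chi_{B_R^c}u$, whence
\[
\sup_{u\in\cU}\|u-T_{r,R}\,u\|_X\leq
\max\left\{\cS_0(q_1,r)^{1/q_1},\,\cS_\infty(q_2,R)^{1/q_2}\right\}.
\]
Under \eqref{S1} the right-hand side is finite for $r\leq R_1$ and $R\geq R_2$,
which proves (i). Under \eqref{S2} it tends to $0$ as $r\to0^+$ and
$R\to+\infty$. The embedding is then a norm limit of compact operators, which
proves (ii).\smallskip

\noindent(iii) Let $\Phi(\tau):=\min\{|\tau|^{q_1},|\tau|^{q_2}\}$. If
$w=w_1+w_2$, then at each point $|w|\leq2|w_1|$ or $|w|\leq2|w_2|$, so that
$\Phi(w)\leq|2w_1|^{q_1}+|2w_2|^{q_2}$. Apply this to $w=\chi_Eu$, with $E$
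measurable, integrate, and take the infimum over all decompositions. We get
\[
\sup_{u\in\cU}\int_EK\Phi(u)\,dx\leq\eta(E):=
\sup_{u\in\cU}\left(\|2\chi_Eu\|_X^{q_1}+\|2\chi_Eu\|_X^{q_2}\right).
\]
Since $q_1\leq q_2$, we have $|\tau|^{q_1}\leq1+\Phi(\tau)$ for all $\tau$, and
$|\tau|^{q_2}=\Phi(\tau)$ for $|\tau|\leq1$. By Lemma \ref{LEM:radial} with
$\gamma=2$ and $\lambda=1$, there is $R_0>0$ such that $|u|\leq1$ on $B_{R_0}^c$
for all $u\in\cU$. Thus, for $r\leq1$ and $R\geq R_0$,
\begin{equation}\label{converse}
\cS_0(q_1,r)\leq\int_{B_r}K\,dx+\eta(B_r),\qquad\cS_\infty(q_2,R)\leq\eta(B_R^c).
\end{equation}
Multiplication by $\chi_E$ has norm at most $1$ on $X$. If the embedding is
continuous, $\eta$ is therefore finite and \eqref{converse} gives \eqref{S1}.

Next, for each $w=w_1+w_2\in X$, dominated convergence applied to $w_1$ and $w_2$
shows that $\chi_{B_r}w\to0$ and $\chi_{B_R^c}w\to0$ in $X$ as $r\to0^+$ and
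$R\to+\infty$. Operators of norm at most $1$ that converge pointwise do so
uniformly on relatively compact sets. If the embedding is compact, it follows
that $\eta(B_r)\to0$ and $\eta(B_R^c)\to0$, and \eqref{converse} gives \eqref{S2}.
\end{proof}

\section{Proof of Theorems \ref{THM:explicit} and \ref{THM:rate}}\label{SEC:explicit}

\begin{proof}[Proof of Theorem \ref{THM:rate}]
Let $\Omega:=B_R\setminus\{0\}$ in case (i) and $\Omega:=B_R^c$ in case (ii). Take
$u\in\cU$ and $h\in H_V^1$ with $\|h\|\leq1$. For $x\in\Omega$ and $r=|x|$ we
have, in both cases, $r^{\gamma-2}\leq1$ and $(r,2r)\subseteq I$. Hence
$|u|\leq Cr^{-\nu}$ on $\Omega$, by Lemma \ref{LEM:radial}.

Define $t\in(1,2]$ and $p\in(2,\infty]$ by
\[
t:=\min\{q,2\},\qquad\frac1p:=1-\frac t2 .
\]
Since $\beta-t/2\leq0$ and $q-t\geq0$, hypothesis \eqref{HW} and the bound on $u$
give, almost everywhere in $\Omega$,
\[
KW^{-t/2}|u|^{q-t}\leq\Lambda r^\alpha W^{\beta-t/2}|u|^{q-t}
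\leq Cr^{\alpha+\gamma(t/2-\beta)-\nu(q-t)}=Cr^{\delta-N/p}.
\]
The last equality is the definition of $\delta_*$ when $t=q$, and that of
$\delta_{**}$ when $t=2$. As $\frac1p+\frac{t-1}2+\frac12=1$, H\"older's
inequality yields
\begin{align*}
\int_\Omega K|u|^{q-1}|h|\,dx
&\leq C\int_\Omega|x|^{\delta-N/p}\,\big|W^{1/2}u\big|^{t-1}\,\big|W^{1/2}h\big|\,dx\\
&\leq C\,\big\||x|^{\delta-N/p}\big\|_{L^p(\Omega)}\,
\big\|W^{1/2}u\big\|_{L^2}^{t-1}\,\big\|W^{1/2}h\big\|_{L^2}.
\end{align*}
The last two factors are bounded by \eqref{Hardy}. The $L^p$ norm equals
$CR^\delta$, also for $p=\infty$, because $\delta>0$ in case (i) and $\delta<0$ in
case (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:explicit}]
In (a) and (b) set $\gamma:=2$. Since $W\geq V$ and $\beta\geq0$, the first
inequality of \eqref{HW} follows from \eqref{HK}. The second follows from
$W\geq r^{-2}$ in (a) and (b), and from \eqref{HV} in (c) and (d). Also
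$2\beta\leq\min\{q,2\}$. By Theorem \ref{THM:rate}, only the sign of $\delta$
remains to be checked. From \eqref{deltas},
\[
\delta_*=\frac{N-\gamma}{2}\,(q_*-q),\qquad
\delta_{**}=\frac{2N-2-\gamma}{4}\,(q_{**}-q),
\]
except that $\delta_*=\alpha+(1-\beta)\gamma$ if $\gamma=N$, and
$\delta_{**}=\alpha+(1-\beta)\gamma$ if $\gamma=2N-2$.

For $\gamma=2$ we have $q_*=q_{**}=q^*$, so that $\delta>0$ in (a) and $\delta<0$
in (b). In (c) we have $\gamma<N<2N-2$, so that both $\delta_*$ and $\delta_{**}$
are negative. In (d), the second column of \eqref{table} says that $\delta_*>0$
and the third that $\delta_{**}>0$.
\end{proof}

\end{document}
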